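# Systems of 2 nonlinearly coupled ODEs: how few constraints on their coefficients can make them explicitly solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the system of 2 first-order Ordinary Differential Equations (ODEs) whose right-hand sides are 2 polynomials of degree $d$ divided by a common polynomial of degree 1. For $d=3$ it has 23 coefficients, and Briscese, Calogero and Payandeh solved it under 12 constraints. We solve it under 11 explicit constraints, obtaining a family that contains theirs and a larger *isochronous* subfamily. Our main result is a converse, valid in every degree and for every method of solution. A family solvable in elementary functions obeys *at least* $d^2+2d-4$ constraints, unless all its members have a rational first integral. This bound is attained for every $d\ge3$, with or without the denominator. In particular no solvable family containing that of Briscese, Calogero and Payandeh has fewer than 11 constraints.

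## 1 Introduction

Our subject is the system

$$\dot x_n=P_d^{(n)}(x_1,x_2)/P_1(x_1,x_2),\qquad n=1,2,\tag{1}$$

where the polynomials $P_d^{(n)}$ have degree at most $d$ and $P_1=h_1x_1+h_2x_2+h_0$.

**Notation.** A dot denotes the derivative with respect to $t$. The system (1) has $(d+1)(d+2)+3$ constant coefficients. In the *polynomial case* $P_1=1$ it has $(d+1)(d+2)$. They are complex unless stated otherwise. We write $K=\mathbb C(x_1,x_2)$, and $X$ for the vector field (1). A *rational first integral* is a nonconstant $f\in K$ with $Xf=0$. ∎

Briscese, Calogero and Payandeh [1] obtained solvable systems (1) with $d=3$ by applying a quadratic change of variables to 2 linear ODEs. This entails 12 constraints, also in the polynomial case. Solvable quadratic polynomial systems are given in [2], with 4 constraints, and in [3]. In the opposite direction, Jaoui's results [4] imply that a very general polynomial system of degree $d\geq3$ has no nonconstant elementary solution. We know of no earlier determination of how large a solvable family can be.

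Our construction combines the change of variables of [1] with the classical linearization of projective Riccati systems. It leads to the modified Emden equation, whose isochronous oscillations are described in [5]. Our converse starts from the methods of Rosenlicht [6], Singer [7] and Prelle and Singer [8]. It then bounds a tangent space, as is customary in the study of families of integrable foliations (see, for instance, [9]). The main new ingredient is the count in **Subsection 2.6**.

**Remark 1-1.** We call a system *explicitly solvable* if its solutions are elementary in Liouville's sense, that is, obtained from $t$ and constants by finitely many algebraic operations, exponentials and logarithms. This includes the notion used in [1]. A *family* is an irreducible algebraic variety, real or complex, in the space of coefficients. Its *number of constraints* is its codimension. It is *solvable* if a nonempty open set of its smooth points consists of explicitly solvable systems. ∎

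## 2 Main results

**Subsections 2.1–2.3** treat the new family with $d=3$. The converse is stated in **Subsection 2.4** and proved in **Subsections 2.5** and **2.6**.

### 2.1 An auxiliary system of 3 linear ODEs

Consider

$$\dot u_0=\kappa u_2,\qquad \dot u_n=\xi_nu_0+\eta_{n1}u_1+\eta_{n2}u_2,\quad n=1,2,\tag{2}$$

and call its constant matrix $M$. The ratios $y_n=u_n/u_0$ satisfy

$$\dot y_n=F_n\equiv\xi_n+\eta_{n1}y_1+\eta_{n2}y_2-\kappa y_2y_n.\tag{3}$$

As in [1], we set

$$y_1=Q(x_1,x_2),\qquad y_2=\lambda_1x_1+\lambda_2x_2+\mu,\tag{4}$$

with $Q$ any quadratic polynomial. Put $Q_n=\partial Q/\partial x_n$. Cramer's rule turns (3) into (1), with

$$P_1=\lambda_2Q_1-\lambda_1Q_2,\qquad P_3^{(1)}=\lambda_2F_1-Q_2F_2,\qquad P_3^{(2)}=Q_1F_2-\lambda_1F_1.\tag{5}$$

In the variables $x_n$, the polynomial $F_1$ is cubic and $F_2$ is quadratic. Hence the terms containing $\kappa$ do not raise the degree of the numerators above 3. The systems of [1] are those with $\kappa=0$.

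The initial values problem is solved by computing $u(t)=e^{tM}(1,y_1(0),y_2(0))^{\mathsf T}$ and inverting (4), which requires at most a square root.

### 2.2 The 11 constraints

Let $d=3$ and $h_1\ne0$. Restrict the numerators to the line $P_1=0$:

$$P_3^{(n)}\big(-(h_2x_2+h_0)/h_1,\;x_2\big)=\sum_{j=0}^3e_j^{(n)}x_2^j.$$

Assume that some $e_j^{(1)}\ne0$, and require

$$e_j^{(2)}=-\sigma e_j^{(1)},\qquad j=0,1,2,3.\tag{6}$$

One of these equations defines $\sigma$, and the other **3** are constraints.

Assuming $h_1\ne\sigma h_2$, take $x=P_1$ and $y=x_2+\sigma x_1$ as coordinates. Then (1) reads $2x\dot x=A$, $\dot y=B$, where

$$A=2\big(h_1P_3^{(1)}+h_2P_3^{(2)}\big)=\sum A_{jk}x^jy^k,\qquad B=\frac{P_3^{(2)}+\sigma P_3^{(1)}}{P_1}=\sum B_{jk}x^jy^k.$$

By (6), $B$ is a quadratic polynomial. The next **6** constraints are

$$A_{10}=A_{11}=A_{12}=A_{30}=B_{10}=B_{11}=0.\tag{7}$$

They say that $A=a(y)x^2+p(y)$ and $B=cx^2+q(y)$, with $a,q,p$ of degrees at most $1,2,3$. Assume $c\neq0$, and define

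$$m_0+m_1y=a+dq/dy,\qquad \sum_{j=0}^3\rho_jy^j=cp-aq.$$

The last **2** constraints are

$$9\rho_3+m_1^2=0,\qquad 3\rho_2+m_0m_1=0.\tag{8}$$

**Proposition 2.2-1.** The constraints (6)–(8) define a solvable family of codimension 11. The family of [1] is its hypersurface $m_1=0$.

*Proof.* Differentiating $\dot y=cx^2+q$ gives

$$\ddot y=(m_0+m_1y)\dot y+\sum_j\rho_jy^j.$$

Put $\kappa=-m_1/3$, $y_2=y$ and $y_1=cx^2+q(y)+\kappa y^2$. By (8),

$$\dot y_1=\rho_0+m_0y_1+\rho_1y_2-\kappa y_1y_2,\qquad \dot y_2=y_1-\kappa y_2^2.$$

This has the form (3). Hence

$$y=\frac{u_2}{u_0},\qquad x=\pm\sqrt{\frac{u_1/u_0-q(y)-\kappa y^2}{c}},\qquad M=\begin{pmatrix}0&0&\kappa\\ \rho_0&m_0&\rho_1\\0&1&0\end{pmatrix},\tag{9}$$

with the sign fixed at $t=0$.

The family is parametrized injectively by 12 numbers: $h_0,h_1,h_2,\sigma,c,m_0,m_1,\rho_0,\rho_1$ and the 3 coefficients of $q$. Its codimension is thus $23-12=11$.

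If $m_1=0$ then $\kappa=0$, and the system belongs to the family of [1]. Conversely, take a generic system of that family. By (5), $P_1$ is the derivative of $Q$ along the lines $y_2=\text{const}$. So $Q$ is a multiple of $P_1^2$ plus a quadratic polynomial in $y_2$, which gives (6) and (7). Moreover $y$ satisfies a linear second-order ODE, so $m_1=\rho_2=\rho_3=0$. ∎

**Remark 2.2-1.** Replacing $x^2$ by $x_1$ gives the cubic polynomial systems $\dot x_1=a(y)x_1+p(y)$, $\dot y=cx_1+q(y)$. Under (8) they are solved in the same way. They depend on 9 parameters, so their 20 coefficients obey 11 constraints. ∎

### 2.3 The isochronous case

**Proposition 2.3-1.** Let the coefficients be real and satisfy (6)–(8), together with

$$2m_0^3+9m_0\rho_1-9m_1\rho_0=0,\qquad \omega^2\equiv-\rho_1-m_0^2/3>0.\tag{10}$$

Then every solution that is nonsingular for $0\le t\le 2\pi/\omega$ is periodic with period $2\pi/\omega$.

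*Proof.* The characteristic polynomial of $M$ is $\phi^3-m_0\phi^2-\rho_1\phi-\kappa\rho_0$. By (10) its roots are $m_0/3$ and $m_0/3\pm\mathbf i\omega$. The common factor $e^{m_0t/3}$ cancels from (9), so $y$ and $x^2$ are periodic. Along a nonsingular solution $x$ keeps its sign. ∎

For $m_1=0$, (10) reduces to the isochrony conditions of [1], so the isochronous family also gains one parameter. For $m_1\ne0$ there are equilibria at $y=-m_0/m_1$, $x^2=-q(y)/c$. When this last number is positive, all nearby solutions are periodic. In contrast with [1], other solutions may blow up, namely at the zeros of $u_0$.

### 2.4 The least possible number of constraints

**Theorem 2.4-1.** Let $d\ge2$. Consider the systems (1) having at least one elementary solution whose trajectory lies on no algebraic curve. They are contained in a countable union of algebraic varieties, each of codimension at least

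$$d^2+2d-4.$$

The same holds within the space of polynomial systems.

**Corollary 2.4-2.** Let $d\ge3$. Among the solvable families containing at least one system without a rational first integral, the least number of constraints is exactly $d^2+2d-4$. This holds both for (1) and in the polynomial case.

*Proof.* The systems with a rational first integral of bounded degree form a closed algebraic set, because pencils of curves of a given degree form a projective variety. So in such a family they lie in countably many proper subvarieties.

Every other system has only finitely many invariant algebraic curves, by the Darboux–Jouanolou theorem [10]. It therefore has trajectories lying on no algebraic curve. By Baire's theorem the family is contained in one of the varieties of Theorem 2.4-1. The bound is attained in **Subsection 3.2**. ∎

The family of [1] contains the system defined by $\dot y_1=\sqrt2\,y_1$, $\dot y_2=y_2$, which has no rational first integral. Hence *the family of Proposition 2.2-1 is a solvable extension of it of the largest possible dimension*. For $d=2$ the bound equals 4, the number of constraints in [2].

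### 2.5 Two closed forms attached to an elementary solution

Apart from $x_n$, $P_d^{(n)}$, $P_1$, $K$ and $X$, the symbols in this subsection and the next are independent of those used above.

We use the following result of Rosenlicht [6, Proposition 4].

**(R)** Let $F\subset E$ be fields of characteristic zero, and let $c_1,\dots,c_l\in F$ be linearly independent over $\mathbb Q$. If $dp+\sum c_i\,dU_i/U_i=0$ in the module of differentials $\Omega_{E/F}$, then $p$ and all the $U_i$ are algebraic over $F$.

We call $b\in K\setminus\mathbb C$ *noncomposite* if $\mathbb C(b)$ is algebraically closed in $K$.

**Lemma 2.5-1.** Suppose that (1) has an elementary solution lying on no algebraic curve. Then $X$ has no nonconstant algebraic first integral. Moreover there are a noncomposite $b$ and closed 1-forms $\theta,\psi$ with

$$\theta(X)=1,\qquad\psi(X)=0,\qquad\Omega\equiv\theta\wedge\psi\ne0,\tag{11}$$

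of the following kinds. The form $\theta$ is $ds$ or $du/(\lambda u)$, with $s,u\in\mathbb C(b)$ and $\lambda\in\mathbb C^*$. The form $\psi$ is one of:

* **(A)** $\psi=dv-g\,db$, with $v\in gK$;
* **(M)** $\psi=dv/v-g\,db$, where either $N=1$ and $v\in K$, or $N=2$, $v\in K(g)$ and the substitution $g\mapsto-g$ takes $v$ to $1/v$.

Here $g\neq0$ is a root of a rational function of $b$, and $N$ is the least positive integer with $g^N\in\mathbb C(b)$.

*Proof.* The solution embeds $K$, with its derivation $X$, into a field $E$ of elementary functions. So $X$ has no rational first integral. It has no algebraic one either, since the coefficients of the minimal polynomial of such an integral are annihilated by $X$.

*A basis of differentials.* Write $E$ as a tower of differential fields $E_0\subset E_1\subset\cdots$. Here $E_0$ is algebraic over $\mathbb C(t)$, and $E_i$ is algebraic over $E_{i-1}(p_i,q_i)$, with $q_i=e^{p_i}$. One of $p_i,q_i$ belongs to $E_{i-1}$ and the other is transcendental over it. The forms

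$$\eta_0=dt,\qquad\eta_i=dp_i-dq_i/q_i$$

are a basis of $\Omega_{E/\mathbb C}$, and $\eta_0,\dots,\eta_i$ span the differentials of $E_i$. The Lie derivative along $d/dt$ annihilates each of them.

The plane spanned over $E$ by $dx_1,dx_2$ is stable under this Lie derivative. Take its reduced echelon basis $\xi_m,\xi_n$, whose highest terms are $\eta_m,\eta_n$, with $m<n$. The Lie derivatives of $\xi_m,\xi_n$ lie in the plane and have no component along $\eta_m$ or $\eta_n$, so they vanish. Thus $\xi_m,\xi_n$ have constant coefficients.

Let $F_i$ be the field of elements of $E_i$ that are algebraic over $K$. Its differentials lie in our plane. Hence $F_i=\mathbb C$ for $i<m$, and $F_{n-1}$ has transcendence degree at most 1.

*Two functions.* Let $i\in\{m,n\}$, $i\geq1$. Choose a $\mathbb Q$-basis, beginning with 1, of the span of the coefficients of $\xi_i$, and clear denominators. This gives

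$$\xi_i=dp+\sum_l c_l\,dU_l/U_l,$$

where the $c_l$ are independent over $\mathbb Q$, the $U_l$ are monomials in $q_1,\dots,q_i$, and $q_i$ occurs only in $U_1$. By (R), $p$ and the $U_l$ are algebraic over $K$. Exactly one of them is transcendental over $E_{i-1}$, and the others belong to $F_{i-1}$.

Now $\xi_i(d/dt)$ is constant. For $i=m$ we obtain a nonconstant $U\in F_m$ with $\dot U$ or $\dot U/U$ constant. (If $m=0$, take $U=t$.) For $i=n$ we obtain $v$, algebraic over $K$ and transcendental over $F_{n-1}$, with $\dot v$ or $\dot v/v$ in $F_{n-1}$.

*Descent to $K$.* Conjugation over $K$ commutes with $X$. So the conjugates of $U$ differ from $U$ by additive constants in the first case, and by constant factors in the second. The trace or norm of $U$ then gives $s\in K$ with $Xs=1$, or $u\in K$ with $Xu=\lambda u$. This defines $\theta$.

Let $\bar F$ be the algebraic closure of $\mathbb C(U)$. By the Lüroth–Gordan theorem, $\bar F\cap K=\mathbb C(b)$ with $b$ noncomposite. Define $\psi$ as $dv-(Xv)\theta$ or $dv/v-(Xv/v)\theta$. Its second term is $-g\,db$ with $g\in\bar F$, so $\psi$ is closed, and (11) holds.

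Let $G$ be the group of a finite Galois extension of $K$ containing $v$. For $\sigma\in G$, the form $\sigma\psi$ is closed and annihilates $X$. Hence $\sigma\psi=\chi(\sigma)\psi$, where $\chi(\sigma)$ is annihilated by $X$ and is therefore constant. So $\chi$ is a character of $G$.

In case (A), replace $v$ and $g$ by the averages of $\chi(\sigma)^{-1}\sigma v$ and $\chi(\sigma)^{-1}\sigma g$. In case (M), (R) over $\bar F$ shows that $\chi(\sigma)$ is rational, hence $\pm1$. There replace $v$ by $\prod_\sigma(\sigma v)^{\chi(\sigma)}$ and $\psi$ by $|G|\psi$.

In both cases we now have $\sigma g=\chi(\sigma)g$. Also $g\ne0$, since $v$ is not a first integral. The assertions follow, with $N$ the order of $\chi$. ∎

### 2.6 Proof of Theorem 2.4-1

The idea is to write infinitesimal deformations of $X$ as brackets $[Z,X]$ with $Z$ rational, and then to count the possible poles of $Z$.

**Step 1. Reduction to a tangent space.** Fix $N$, the kinds of $\theta$ and $\psi$, and the degrees of all the rational functions in Lemma 2.5-1. The systems (1) together with such data satisfying (11) form a constructible set. We thus obtain countably many irreducible varieties $W$. It suffices to bound the image in coefficient space of each $W$ that contains a system without a rational first integral.

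Outside countably many proper subvarieties of $W$ we can choose a base point with the following properties:

* it is smooth, and the projection to coefficient space has maximal rank there;
* its field $X$ has no rational first integral, hence no algebraic one;
* near it, the zeros and poles of the data, and the fibres of $b$ through those on the $b$-line, move holomorphically with constant orders and multiplicities;
* each residue of $g\,db$ that is rational there is constant nearby.

A prime denotes the derivative, at fixed $x_1,x_2$, along a tangent vector $\tau$ of $W$ at this point. Let $D$ be the dimension of the space of all the fields $X'$.

We work in the projective plane. The *boundary lines* are the line at infinity $L_\infty$ and, if $X$ has a pole on it, the line $\ell=\{P_1=0\}$. All other irreducible curves are *interior*.

Near a general point of a curve $C$, take coordinates $(z,w)$ with $C=\{z=0\}$. Expand forms in the basis $dz/z,\,dw$ and vector fields in the basis $z\partial_z,\,\partial_w$. Let $\nu$ denote the lowest exponent of $z$ that occurs, and put $r_C=-\nu(X)$. Then:

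* $r_C\le1$ for interior curves, and $r_\ell\le2$;
* $r_{L_\infty}\le d-2$ if $P_1$ is nonconstant, and $r_{L_\infty}\le d-1$ otherwise.

We shall prove

$$D\le6+\sum_{C\ \mathrm{boundary}}(r_C+1).\tag{12}$$

**Step 2. Marked points.** Let $c$ be a point of the $b$-line $\mathbb P^1$. Put $a_c=1+\operatorname{ord}_c\theta$, so that

$$\sum_c(1-a_c)=2.\tag{13}$$

Let $N_c$ be the order of the local monodromy of $g$ at $c$. We assign a weight to $c$ as follows.

* The point is *irregular* if we are in case (M) and $g\,db$ has a pole of order $1+j$ there, with $j>0$. Then $\mathrm{wt}(c)=1+1/N_c$.
* It is *logarithmic* if it is not irregular, $N_c=1$, and the residue of $g\,db$ is nonzero in case (A), or is not rational in case (M). Then $\mathrm{wt}(c)=1$.
* Otherwise $\mathrm{wt}(c)=1-1/N_c$.

Let $\Sigma$ be the finite set of points of positive weight. We claim that

$$\sum_c\mathrm{wt}(c)\ge2.\tag{14}$$

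Let the Riemann surface of $g$ have genus $\mathfrak g$, with $n_1$ points above logarithmic points and $n_2$ above irregular ones. The Riemann–Hurwitz formula gives

$$N\Big(\sum_c\mathrm{wt}(c)-2\Big)=2\mathfrak g-2+n_1+2n_2.$$

If this is negative, then $\mathfrak g=n_2=0$ and $n_1\le1$. At a ramification point the residue of $g\,db$ vanishes, because the stabilizer multiplies the form by a nontrivial root of unity. The residue theorem then gives $n_1=0$. So $g\,db$ equals $df$ in case (A), or $df/f$ in case (M), with $f$ algebraic in $b$. Then $v-f$ or $v/f$ is an algebraic first integral, which is excluded. This proves (14).

**Step 3. Deformations come from vector fields.** If $\theta=du/(\lambda u)$, impose on $\tau$ the condition $\lambda'=0$. For either kind of $\theta$ we then have $\theta'=dS$ with $S\in K$.

The derivative of $g\,db$ at fixed $b$ belongs to $g\,\mathbb C(b)\,db$ and has no residues outside $\Sigma$. Modulo $d(g\,\mathbb C(b))$, such forms make up the first cohomology of a rank-one local system on $\mathbb P^1\setminus\Sigma$. By the Euler characteristic, its dimension is $|\Sigma|-1$ if $N=1$ and $|\Sigma|-2$ if $N>1$.

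After that many further linear conditions, the derivative equals $d\Gamma$ with $\Gamma\in g\,\mathbb C(b)$. Consequently $\psi'=dH$, where $H\in gK$ is $v'-\Gamma-gb'$ in case (A) and $v'/v-\Gamma-gb'$ in case (M).

Let $(X,Y)$ be the frame dual to $(\theta,\psi)$. The vector field

$$Z=SX+HY$$

is rational and satisfies $L_Z\theta=\theta'$ and $L_Z\psi=\psi'$. Therefore $X'=[Z,X]$.

We allow any additive constant in $S$, and also in $H$ if $N=1$. The pairs $(\tau,Z)$ form a vector space. The fields $Z$ that occur include $X$, and also $Y$ if $N=1$, and these commute with $X$.

Call $Z$ *regular along $C$* if it is holomorphic at a general point of $C$ and, when $C=L_\infty$, tangent to $C$. The fields regular along every curve are the affine ones, a space of dimension 6. Suppose that regularity along $C$ can be enforced by $n_C$ linear conditions on $(\tau,Z)$. Adding up, we get both for $N=1$ and for $N>1$

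$$D\le|\Sigma|+4+\sum_Cn_C.$$

Define the *excess* $e_C$ to be $n_C$ for interior curves and $n_C-r_C-1$ for boundary lines. Then (12) follows from

$$|\Sigma|+\sum_Ce_C\le2.\tag{15}$$

**Step 4. The conditions along one curve.** Put

$$\alpha=\nu(\theta),\qquad\beta=\nu(\psi),\qquad\delta=\nu(\Omega)-\alpha-\beta.$$

The number $\beta$ may be fractional, while $\delta$ is a nonnegative integer. From $i_X\Omega=\psi$ and $i_Y\Omega=-\theta$ we get

$$r_C=\alpha+\delta,\qquad\nu(Y)=-\beta-\delta.\tag{16}$$

A subscript 0 denotes the part of lowest order in $z$. The forms $\theta_0,\psi_0$ are closed. So if one of them is a multiple of $dw$, its order is 0 and the corresponding form is holomorphic along $C$.

Call an interior curve *ordinary* if $r_C=1$. Then $X_0$ is a multiple of $\partial_z$, so $\psi_0$ is a multiple of $dw$. Also $\theta(X)=1$ shows that either $\alpha=1$ or $\theta_0$ is a multiple of $dw$. Thus $\theta,\psi$ are holomorphic along $C$, and they are independent there because $\nu(\Omega)=1$. Hence $S,H,Z$ are holomorphic, and $n_C=0$. All but finitely many curves are ordinary.

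For the other curves let the coordinates $(z,w)$ move with $C$. Differentiating at fixed $(z,w)$ replaces $Z$ by a field $\tilde Z$, with $\tilde Z-Z$ regular along $C$. Since the orders are constant on $W$,

$$\nu(L_{\tilde Z}\theta)\ge\alpha,\qquad\nu(L_{\tilde Z}\psi)\ge\beta,\qquad\nu(L_{\tilde Z}\Omega)\ge\nu(\Omega).\tag{17}$$

So $\tilde S=\theta(\tilde Z)$ and $\tilde H=\psi(\tilde Z)$ have orders at least $\alpha$ and $\beta$, up to additive constants. These constants matter only if $\alpha$, respectively $\beta$, is a positive integer. In those cases we require them to vanish. By (16) we then have $\nu(\tilde Z)\ge-\delta$.

Suppose that $\nu(\tilde Z)\ge-i$ with $i\ge1$, and let $Z_i$ be the part of order $-i$. Comparing lowest orders gives

$$\theta_0(Z_i)=\psi_0(Z_i)=0,\qquad d(i_{Z_i}\Omega_0)=0.\tag{18}$$

Assume that one of $\theta_0,\psi_0$, say $\varphi$, is not a multiple of $dw$. By (18), $i_{Z_i}\Omega_0=f\varphi$ with $df\wedge\varphi=0$. The ratio of two such functions $f$ depends only on $w$, and its differential is proportional to $\varphi$, so it is constant. Thus *one* linear condition removes $Z_i$. Doing this for $i=\delta,\dots,1$ we obtain

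$$n_C\le r_C-\alpha+[\alpha>0]+[\beta\in\mathbb Z_{>0}],\tag{19}$$

where a bracket equals 1 if its content is true and 0 otherwise.

**Step 5. Curves on which $b$ is nonconstant.** We show that their total excess is at most 0.

Here $\alpha=0$ and $\theta_0$ is a multiple of $dw$. Also $\beta\le0$. Otherwise $\psi$ would vanish on $C$, so $g\,db$ would be $df$ or $df/f$ with $f=v|_C$ algebraic in $b$. As in Step 2, this would give an algebraic first integral.

If $\psi_0$ is not a multiple of $dw$, then $C$ is not ordinary and (19) gives $e_C\le0$.

Otherwise call $C$ *crossing*. Then $\theta,\psi,S,H$ are holomorphic along $C$, and $r_C=\delta\ge1$. Interior crossing curves are ordinary. We impose the conditions for crossing boundary lines after those for all other curves.

*(a) Only $\ell$ is crossing.* Choose affine coordinates with $P_1=x_1$. Here $X_0$ is a multiple of $\partial_z$ and $X$ has a pole, so $r_\ell=2$ and $P_d^{(1)}(0,x_2)\not\equiv0$. The form $\Omega$ has a simple zero on $\ell$. Hence

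$$Z=(A_1\partial_1+A_2\partial_2)/x_1$$

with polynomials $A_n$. Holomorphy of $H=\psi(Z)$ gives

$$A_1P_d^{(2)}=A_2P_d^{(1)}\quad\text{on }x_1=0.\tag{20}$$

Regularity along $L_\infty$ means $\deg A_n\le2$. By (20), the 3 conditions $A_1(0,x_2)\equiv0$ remove the pole. So $n_\ell\le3=r_\ell+1$.

*(b) Only $L_\infty$ is crossing.* Put $r=r_{L_\infty}$, $z=1/x_1$ and $w=x_2/x_1$. By (18), $Z_i$ is a multiple of $z\partial_z$. The form $i_{Z_i}\Omega_0$ is then a closed multiple of $dw$ of order $r-i$, so $Z_i=0$ unless $i=r$. It therefore suffices to remove

$$Z_r=T\,(x_1\partial_1+x_2\partial_2),$$

where $T$ is a homogeneous polynomial of degree $r$. This takes $r+1$ conditions.

*(c) Both lines are crossing.* The expression for $Z$ in (a) and the relation (20) still hold. Now $Z_r=T(x_1\partial_1+x_2\partial_2)/x_1$ with $\deg T=r+1$. Removing $Z_r$ and then proceeding as in (a) takes at most $(r+2)+3$ conditions. One of these is always superfluous:

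* If $P_d^{(2)}/P_d^{(1)}$ is constant on $\ell$, then $A_2$ is a constant multiple of $A_1$ on $\ell$. Comparing the coefficients of $x_2^{r+2}$ gives $T(0,1)=0$.
* Otherwise write this ratio on $\ell$ in lowest terms as $f_2/f_1$. Once $\deg A_n\le2$, (20) makes $(A_1,A_2)|_\ell$ equal to $(f_1,f_2)$ times a polynomial of degree at most 1. So 2 conditions replace the last 3.

The total is at most $(r+1)+(r_\ell+1)$, as required.

**Step 6. The fibres of $b$.** Let $b$ have degree $k$. Write its fibre over $c$ as $\sum k_CC$, so that $\sum k_C\deg C=k$. For each component, $\alpha=k_Ca_c$ and $\theta_0$ is not a multiple of $dw$. Moreover $\beta$ is an integer exactly when $N_c$ divides $k_C$.

Let $\epsilon_c=1/N_c$ if $N_c>1$ and $N_c$ divides every $k_C$, and let $\epsilon_c=0$ otherwise. We claim that

$$\mu_c\equiv[c\in\Sigma]+\sum_{C\subset b^{-1}(c)}e_C\ \le\ k(1-a_c)-(k-1)\,\mathrm{wt}(c)+\epsilon_c.\tag{21}$$

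Over a logarithmic point, $\psi$ has a nonzero residue along every component. Over an irregular point, $\beta=-jk_C<0$. In both cases $\psi$ has a pole along every component.

*Fibres with an ordinary component.* Along that component $\alpha=1$ and $\psi$ is holomorphic. Hence $a_c=N_c=1$ and $\mathrm{wt}(c)=0$. By (16) all the interior components are ordinary, and by (19) the boundary components have $e_C\le0$. This gives (21).

*Fibres with no ordinary component.* Every interior component now has $\alpha\le r_C\le0$. So (19) gives, for all components,

$$e_C\le-k_Ca_c+[\beta\in\mathbb Z_{>0}].$$

Either $a_c\le0$, or all the components are boundary lines and $\sum k_C=k$. In both cases $-\sum k_Ca_c\le-ka_c$. There are four possibilities.

1. If $c\notin\Sigma$, there are at most $k$ components, so $\mu_c\le k-ka_c$.
2. If $c$ is logarithmic, no component has $\beta>0$, so $\mu_c\le1-ka_c$.
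3. If $c$ is not irregular and $N_c>1$, at most $(k-1)/N_c+\epsilon_c$ components have integral $\beta$. So $\mu_c\le1-ka_c+(k-1)/N_c+\epsilon_c$.
4. If $c$ is irregular, a sharper count is needed.

The first three bounds are exactly (21). We turn to the fourth case.

Choose a coordinate $\zeta$ at $c$, moving with the parameters, in which $\theta$ is $\zeta^{a_c}d\zeta/\zeta$ if $a_c\ne0$, or an integer multiple of $d\zeta/(\lambda\zeta)$ if $a_c=0$. Along each component choose $z$ with $\zeta=z^{k_C}$. Then $\tilde S$ is constant. Write

$$g\,db=\sum_{i\ge0}g_i\,\zeta^{i-j}\,d\zeta/\zeta,$$

and impose $g_i'=0$ for $i<j$. These $\lceil j\rceil$ conditions are shared by the whole fibre, and we count them once. They give $\nu(\tilde H)\ge0$ along every component.

On each boundary component impose also $\tilde S=0$. On interior components $\tilde SX$ already has nonnegative order. Since $\Omega=\theta\wedge dv/v$, we have

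$$0\le\beta+\delta=r_C-k_C(a_c+j).\tag{22}$$

By (16), $\nu(\tilde Z)\ge-\beta-\delta$. The argument following (18) now makes $Z$ regular along $C$ with $\lfloor\beta+\delta\rfloor$ further conditions. Thus

$$\mu_c\le1+\lceil j\rceil+\sum_C\lfloor-k_C(a_c+j)\rfloor.$$

If there is an interior component, (22) gives $a_c+j\le0$. If there is none, $\sum k_C=k$. So in any case $-\sum k_C(a_c+j)\le-k(a_c+j)$.

If $N_c=1$, then $j$ is an integer. If $N_c=2$, then $\lceil j\rceil=j+\frac12$, and the extra $\frac12$ is cancelled by a floor unless every $k_C$ is even. Therefore

$$\mu_c\le1-ka_c-(k-1)j+\epsilon_c.$$

Since $j\ge1/N_c$, this proves (21).

**Step 7. Conclusion.** Summing (21) and using (13), we get

$$\sum_c\mu_c\le2-(k-1)\Big(\sum_c\mathrm{wt}(c)-2\Big)+\sum_c\epsilon_c.\tag{23}$$

Consider the points with $\epsilon_c>0$. Their numbers $N_c$ are pairwise coprime, since otherwise a Möbius transform of $b$ would be a proper power in $K$. The Riemann–Hurwitz formula for $b$ restricted to a general line gives $\sum(1-1/N_c)<2$ over these points. Hence either there are at most two of them, or there are three, with $N_c=2,3,5$.

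In the first case $\sum\epsilon_c\le5/6$, so by (14) the right-hand side of (23) is less than 3.

In the second case $k\ge30$ and we are in case (A). The three weights add up to $59/30$, so by (14) there is a further marked point, of weight at least $1/2$. The right-hand side of (23) is then at most $2-29\cdot\frac{14}{30}+\frac{31}{30}<3$.

The left-hand side of (23) is an integer, so it is at most 2. Together with Step 5 this proves (15), and hence (12).

It remains to pass from vector fields to coefficients.

* If $X$ has a pole on $\ell$, (12) gives $D\le d+8$. The field determines its coefficients up to a common factor, so the image of $W$ has dimension at most $d+9$.
* If $P_1$ is nonconstant and divides both numerators, then $D\le d+5$, and the image has dimension at most $d+8$.
* If $P_1$ is constant on $W$, then $D\le d+6$, and the image has dimension at most $d+7$. With $P_1=1$ it has dimension at most $d+6$.

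Finally,

$$(d+1)(d+2)+3-(d+9)=(d+1)(d+2)-(d+6)=d^2+2d-4.\qquad∎$$

## 3 Examples

### 3.1 Example 1: an isochronous system

Take $x=x_1$, $y=x_2$, $c=\kappa=1$, $q=\rho_1=-1$ and $m_0=\rho_0=0$. The system is

$$\dot x_1=\frac{2x_2-3x_1^2x_2-x_2^3}{2x_1},\qquad\dot x_2=x_1^2-1.$$

It is not in the family of [1]. There the coefficient of $x_1^2x_2$ in $P_3^{(1)}$ is always opposite to that of $x_1x_2^2$ in $P_3^{(2)}$, while here they are $-3/2$ and $0$.

With $s=t-t_0$, formula (9) gives

$$x_1=\pm\frac{\sqrt{1+R\sin s-R^2\cos^2s}}{1+R\sin s},\qquad x_2=\frac{R\cos s}{1+R\sin s}.$$

The minimum of the radicand is $1-R$ for $0\le R\le1/2$, and $3/4-R^2$ for $R\ge1/2$. So these solutions are nonsingular, with period $2\pi$, exactly when $0\le R<\sqrt3/2$. They surround the equilibria $(\pm1,0)$.

### 3.2 Example 2: the bound is attained in every degree

Let $d\ge3$, $y=x_2+\sigma x_1$ and $w=P_1^2$. Let $p$ be any polynomial of degree at most $d$, and consider

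$$\dot y=q_0+q_1y+q_2y^2,\qquad\dot w=(a+d\,q_2y)\,w+p(y).\tag{24}$$

This is a system (1). To solve it, write $y=u_1/u_0$, with $\dot u_0=-q_2u_1$ and $\dot u_1=q_0u_0+q_1u_1$. Then $V=u_0^dw$ satisfies

$$\dot V=aV+u_0^d\,p(u_1/u_0).$$

The last term is a polynomial in $u_0,u_1$, hence an exponential polynomial in $t$. So $V$ is elementary.

The parameters are $h_0,h_1,h_2,\sigma,q_0,q_1,q_2,a$ and the $d+1$ coefficients of $p$, in all $d+9$. Generically the coefficients of (1) determine them, since $\sigma$ is the unique number for which $\dot y$ has no pole. The family thus has exactly $d^2+2d-4$ constraints. Its member $\dot y=y$, $\dot w=\sqrt2\,w+1$ has no rational first integral.

In the polynomial case take $w=x_1$ in (24). Now $\sigma$ is determined by the terms of degree $d$, and there are $d+6$ parameters. The number of constraints is again $d^2+2d-4$.

### 3.3 Example 3: the role of rational first integrals

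With $y=x_2+\sigma x_1$, consider

$$\dot y=0,\qquad\dot x_1=\frac{A(y)x_1^2+B(y)x_1+C(y)}{y+h_0},$$

where $A,B,C$ have degrees $d-2$, $d-1$, $d$. On each line $y=\text{const}$ this is a Riccati equation with constant coefficients, so the system is explicitly solvable.

The family has dimension $3d+3$ in coefficient space, which exceeds $d+9$ for $d\ge4$. Without the denominator it has dimension $3d+1$, which exceeds $d+6$ for $d\ge3$. Hence the hypothesis on first integrals in Corollary 2.4-2 cannot be dropped in general.

## 4 A summary of the results

For $d=3$ the system (1) is explicitly solvable under the 11 constraints (6)–(8), and its solution is given by (9). This family contains the 12-constraint family of [1]. Under the further conditions (10), its nonsingular real solutions are isochronous.

For every $d\ge3$, the least number of constraints compatible with solvability in elementary functions is $d^2+2d-4$, for families containing at least one system without a rational first integral. No assumption is made on how the solutions are found.

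Two questions remain open. We have not proved that our isochronous subfamily has maximal dimension. Nor have we bounded the solvable families all of whose members have a rational first integral. For $d=3$ with a denominator, Example 3 gives such a family with 11 constraints, and we do not know whether fewer are possible.
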